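\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\Omega}

\title{Limit sets of time-recurrent parabolic equations on the circle:\\ a proof without invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Shen, Wang and Zhou on the $\omega$-limit sets $\Om$ of
\[
u_t=u_{xx}+f(t,u,u_x),\qquad t>0,\ x\in S^1=\R/2\pi\Z,
\]
where $f$ is $C^2$-admissible and recurrent in $t$. Up to spatial shifts, $\Om$ contains at most two minimal sets, and each spatially inhomogeneous one embeds residually into a forced circle flow. A hyperbolic $\Om$ is a spatially homogeneous $1$-cover of the hull of $f$. If the center space is one-dimensional, then $\Om$ is spatially homogeneous or embeds into a forced circle flow. The earlier proofs use Floquet bundles and, for the last two assertions, invariant manifolds. We use neither. Our tools are the zero number theorem and the roughness of exponential dichotomies.
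\end{abstract}

\section{Introduction}

This paper concerns the bounded solutions of
\begin{equation}\label{eq:f}
u_t=u_{xx}+f(t,u,u_x),\qquad t>0,\ x\in S^1=\R/2\pi\Z,
\end{equation}
where $f(t,u,p)$ is $C^2$-admissible and recurrent in $t$ (see Section \ref{ss:rec}). Periodic, almost periodic and almost automorphic forcing are all allowed.

Let $H(f)$ be the hull of $f$, the closure of its time translates in the compact open topology. Recurrence means that the translation flow $g\cdot t$ on $H(f)$ is minimal. Each $g\in H(f)$ gives an equation
\begin{equation}\label{eq:g}
u_t=u_{xx}+g(t,u,u_x).
\end{equation}
We work in a fractional power space $X=H^{2\alpha}(S^1)\subset C^1(S^1)$, $\frac34<\alpha<1$, with its Fourier norm $\|\cdot\|$. The solutions $\varphi(t,\cdot\,;u,g)$ of \eqref{eq:g} define the skew-product semiflow
\[
\Pi^t(u,g)=(\varphi(t,\cdot\,;u,g),\,g\cdot t)
\]
on $X\times H(f)$. It commutes with the shifts $\sigma_au=u(\cdot+a)$. We write $\Sigma u=\{\sigma_au:a\in S^1\}$, and $\Sigma E$ for the union of all shifts of a set $E\subset X\times H(f)$. Throughout, $\Om=\omega(u_0,g_0)$ is the $\omega$-limit set of a bounded forward orbit.

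When $f$ does not depend on $t$, the set $\Om$ consists of shifts of one equilibrium or one rotating wave \cite{AF,Mat88}. When $f$ is periodic in $t$, it embeds into a periodically forced circle flow \cite{SF}. Almost periodic equations with separated boundary conditions were analyzed by Shen and Yi \cite{SY1,SY2,SY3}. On the circle, Shen, Wang and Zhou \cite{SWZ} showed by an example that the embedding can fail for almost periodic $f$. They then obtained the following results, in which $V^c$ and $V^u$ are the center and unstable spaces of $\Om$.

\begin{itemize}
\item[(i)] (Theorem \ref{thm:H0}) \emph{If $\dim V^c=0$, then $\Om$ is a spatially homogeneous $1$-cover of $H(f)$.}
\item[(ii)] (Theorem \ref{thm:H1}) \emph{If $\dim V^c=1$, then $\Om$ is spatially homogeneous when $\dim V^u=0$, and embeds into a recurrently forced circle flow when $\dim V^u>0$.}
\item[(iii)] (Theorem \ref{thm:str}) \emph{Up to shifts, $\Om$ contains at most two minimal sets. Each spatially inhomogeneous one embeds residually into a recurrently forced circle flow.}
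\end{itemize}

The proofs in \cite{SWZ} draw on the Floquet bundles of \cite{CLM}, on invariant manifolds and their foliations, and on the results of \cite{SWZ1,SWZ2}. They exclude connecting orbits case by case, according to the parity of $\dim V^u$ and the types of the minimal sets involved. In \cite{SWZ}, statement (iii) assumes that $\dim V^c\le1$, or that $\dim V^c=2$ and $\dim V^u$ is odd. The same authors later removed this assumption \cite{SWZ3}. For that they proved, again using Floquet theory, that the zero number of differences is constant on every minimal set. For the finer conclusion (ii), that paper refers back to the earlier work.

Our purpose is to prove (i)--(iii) directly, with no dimension assumption in (iii). There are three main steps.

First, fix points $e_-$ and $e_+$ of $\Om$ over $g_0$ whose spatial maxima are smallest and largest. Every orbit of $\Om$ over $g_0$ approaches a shift of $e_-$ or of $e_+$ at a sequence of times when the orbit of $u_0$ does the same (Lemma \ref{lem:ext}). This gives the bound of two minimal sets at once. It also gives the constancy of the zero number on every spatially inhomogeneous $\omega$-limit set, minimal or not (Proposition \ref{prop:N}).

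Second, when $\dim V^c=1$, symmetry shows that $\Om$ contains no spatially homogeneous point unless $V^u=0$. So the mixed cases treated in \cite{SWZ} do not arise.

Third, small differences of points of such an $\Om$ are all tangent to the center-stable space, or all tangent to the center-unstable space (Lemma \ref{lem:tan}). One linear argument covers both possibilities. Modulo shifts, the flow then contracts fibres locally in one time direction, and connectedness forces each fibre to be a point.

Several ideas are borrowed. Comparing a solution with its own shifts goes back to \cite{AF,Mat88,SF}. The use of the spatial maximum as a coordinate, and the equation for the phase, come from \cite{SWZ1,SWZ}. Lemma \ref{lem:ext} is a variant of the ordering argument of Shen and Yi, which \cite{SWZ} adapted to the circle. Lemma \ref{lem:tan} is a linear substitute for the intersections of invariant manifolds in \cite{SWZ}, and its first step is a special case of the zero number bounds of \cite{CLM}. Trigonometric polynomials serve as initial data with few zeros in \cite{Kuk} as well. The semicontinuity and counting arguments of Section \ref{s:quot} are standard in topological dynamics; see \cite{SS77,SY98}.

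Section \ref{s:pre} collects the standard tools. Section \ref{s:basic} treats limits of pairs of solutions, and Section \ref{s:quot} the flow modulo shifts. The three theorems are stated and proved in Section \ref{s:main}.

\section{Preliminaries}\label{s:pre}

\subsection{Recurrent functions and limit sets}\label{ss:rec}

We call $f$ \emph{$C^2$-admissible} if it is $C^2$ in $(u,p)$ and the following holds on $\R\times D$ for each compact $D\subset\R^2$: $f$ is Lipschitz in $t$, and its $(u,p)$-derivatives of order at most two are bounded and uniformly continuous.

A continuous function $h(t)$ is \emph{recurrent} if its hull is minimal. It is \emph{almost periodic} if every sequence of its translates has a uniformly convergent subsequence. It is \emph{almost automorphic} if every real sequence has a subsequence $t_j$ such that, pointwise, $h(t+t_j)\to h^*(t)$ and $h^*(t-t_j)\to h(t)$ for some $h^*$. An admissible $f$ is \emph{uniformly almost periodic} if it is almost periodic in $t$ for each $(u,p)$. In that case the flow on $H(f)$ is isometric for a suitable metric.

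For $E\subset X\times H(f)$ put $E_g=\{u:(u,g)\in E\}$. An invariant set $E$ is a \emph{$1$-cover} of $H(f)$ if every $E_g$ is a single point, and an \emph{almost $1$-cover} if some $E_g$ is. It is \emph{(spatially) homogeneous} if all its points are constant in $x$, and \emph{(spatially) inhomogeneous} if none is. A minimal set is one or the other, and it is the $\omega$-limit set of each of its points. We abbreviate $u(t)=\varphi(t,\cdot\,;u,g)$ and $\omega\cdot t=\Pi^t\omega$.

We use standard parabolic theory \cite{Hen}. The set $\Om$ is compact, connected and invariant, and by backward uniqueness $\Pi^t$ is a flow on $\Sigma\Om$. The functions $g_u,g_p$ are Lipschitz in $(u,p)$ and, by interpolation, H\"older in $t$. So Schauder estimates apply to \eqref{eq:g} and to its $x$-derivative. Consequently $\{u_0(t):t\ge1\}$ is precompact in $C^3(S^1)$, and $\Sigma\Om$ is compact in $C^3(S^1)\times H(f)$. Since $H(f)$ is minimal, every nonempty compact invariant set meets every fibre.

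\subsection{The zero number}

Consider linear equations with bounded continuous coefficients,
\begin{equation}\label{eq:lin}
\psi_t=\psi_{xx}+A(t,x)\psi_x+B(t,x)\psi,\qquad x\in S^1 .
\end{equation}
The \emph{linearization} along a solution $u(t)$ of \eqref{eq:g} has $A=g_p(t,u,u_x)$ and $B=g_u(t,u,u_x)$, and $u_x(t)$ solves it. The difference $w=u-v$ of two bounded solutions of \eqref{eq:g} solves \eqref{eq:lin} with
\begin{equation}\label{eq:diff}
A=\int_0^1g_p(t,u-sw,u_x-sw_x)\,ds,\qquad B=\int_0^1g_u(t,u-sw,u_x-sw_x)\,ds .
\end{equation}
These differ from the coefficients of the linearization by $O(\|w(t)\|)$.

Let $z(\psi)$ denote the number of zeros of $\psi$ on $S^1$.

\begin{lemma}[\cite{Ang,Chen,Mat82}]\label{lem:z}
Let $\psi\in C(I,X)$ be a nontrivial solution of \eqref{eq:lin} on an interval $I$.
\begin{itemize}
\item[\rm(a)] $z(\psi(t))$ is nonincreasing on $I$, and finite for $t>\inf I$.
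\item[\rm(b)] If $\psi(t_0)$ has a multiple zero, then $z(\psi(s))>z(\psi(t))$ for $s<t_0<t$ in $I$.
\end{itemize}
\end{lemma}

In particular $\psi(t)$ has only simple zeros for a dense set of times. We shall often use the stability of simple zeros: if a compact subset of $C^1(S^1)$ consists of functions with exactly $k$ zeros, all simple, then so does a neighborhood of it. The next consequence is well known.

\begin{lemma}\label{lem:lim}
Let $\psi$ solve an equation of the form \eqref{eq:lin} near $t=\pm\infty$, and let $\psi^*$ be a nontrivial solution on $\R$ of another such equation. Suppose that $t_j\to\pm\infty$ and $\psi(t_j+s)\to\psi^*(s)$ in $C^1$ for each $s$. Then every $\psi^*(s)$ has only simple zeros, and $z(\psi^*(s))=\lim_{t\to\pm\infty}z(\psi(t))$.
\end{lemma}

\begin{proof}
If $\psi^*(s)$ has only simple zeros, then $z(\psi^*(s))=z(\psi(t_j+s))$ for large $j$, so the formula holds at $s$. Such $s$ are dense. Hence $z(\psi^*(s))$ is constant by Lemma \ref{lem:z}(a), and all zeros are simple by Lemma \ref{lem:z}(b).
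\end{proof}

Let $\T_n$ be the space of trigonometric polynomials of degree at most $n$, and $\T_n^\perp\subset X$ its $L^2$-orthogonal complement. Then $\dim\T_n=2n+1$, and
\begin{equation}\label{eq:SH}
z\le 2n\ \text{ on }\T_n\setminus\{0\},\qquad z\ge 2n+2\ \text{ on }\T_n^\perp\setminus\{0\}.
\end{equation}
The second inequality is the Sturm--Hurwitz theorem. It holds because a function with at most $2n$ sign changes has the same sign pattern as some nonzero element of $\T_n$.

\subsection{Exponential dichotomies and invariant subspaces}

Let $U(t,s)$ be the evolution operator on $X$ of an equation \eqref{eq:lin} defined for all $t\in\R$. A \emph{dichotomy at $\gamma\in\R$}, with constants $K,\beta>0$, is a family of projections $P(t)$ with $U(t,s)P(s)=P(t)U(t,s)$ such that $U(t,s)$ is an isomorphism between their ranges and
\begin{equation}\label{eq:ED}
\|U(t,s)(I-P(s))\|\le Ke^{(\gamma-\beta)(t-s)},\qquad
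\|U(s,t)P(t)\|\le Ke^{-(\gamma+\beta)(t-s)}\qquad(t\ge s).
\end{equation}
The projections are unique. For bounded $t-s$, the operator $U(t,s)$ is Lipschitz in $(A,B)$ with respect to the supremum norm. So the roughness theorem \cite[Theorems 7.6.7 and 7.6.10]{Hen}, applied to $e^{-\gamma(t-s)}U(t,s)$, reads as follows.

\begin{lemma}\label{lem:rough}
Suppose that \eqref{eq:lin} has a dichotomy at $\gamma$, and let $\varepsilon>0$. There are $\eta,K',\beta'>0$, depending only on $\varepsilon,\gamma,K,\beta$ and a bound for $|A|+|B|$, with the following property. Every equation whose coefficients are uniformly within $\eta$ of $A,B$ has a dichotomy at $\gamma$ with constants $K',\beta'$, whose projections are within $\varepsilon$ of $P(t)$.
\end{lemma}

For $\omega\in\Om$, let $\Psi(t,\omega)$ be the evolution operator from time $0$ to time $t$ of the linearization along the orbit of $\omega$. The Sacker--Sell spectrum of $\Om$ \cite{CL,SS94} is the set of $\gamma$ at which these equations fail to have dichotomies with uniform constants. Choose $\gamma_-<0<\gamma_+$ outside the spectrum, so that $[\gamma_-,\gamma_+]$ meets it only in the component containing $0$, if there is one. Let $P^u(\omega)$ and $P^{cu}(\omega)$ be the projections at time $0$ for $\gamma_+$ and $\gamma_-$ respectively. They have finite rank and are norm continuous in $\omega$. Put $P^c=P^{cu}-P^u$ and $P^s=I-P^{cu}$. The ranges give the invariant splitting
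\[
X=V^u(\omega)\oplus V^c(\omega)\oplus V^s(\omega),\qquad V^{cu}=V^u\oplus V^c,\quad V^{cs}=V^c\oplus V^s .
\]
The dimensions of $V^u$ and $V^c$ are constant because $\Om$ is connected. By \eqref{eq:ED}, a solution bounded on $\R$ has no component in $V^u$ or $V^s$. Hence
\begin{equation}\label{eq:ux}
u_x\in V^c(u,g)\qquad\text{for all }(u,g)\in\Om .
\end{equation}
If $\omega$ is homogeneous, the coefficients of the linearization do not depend on $x$. By uniqueness, the projections at $\omega$ then commute with all shifts.

\section{Basic properties of $\omega$-limit sets}\label{s:basic}

No spectral hypothesis is made in this section. Put $m(u)=\max_{S^1}u$. Aligning two maximum points shows that
\begin{equation}\label{eq:max}
m(u)=m(v)\quad\Longrightarrow\quad u-\sigma_av\ \text{ has a multiple zero for some }a\in S^1 .
\end{equation}

Let $u(t),v(t)$ solve \eqref{eq:g} with the same $g$, each being an orbit in $\Sigma\Om$ or a shift of $u_0(t)$. We call $(u^*,v^*)$ a \emph{forward limit pair} of $(u,v)$ over $g^*$ if
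\[
(u(t_j),v(t_j),g\cdot t_j)\to(u^*,v^*,g^*)\qquad\text{for some }t_j\to+\infty .
\]
\emph{Backward limit pairs} are defined with $t_j\to-\infty$, when both orbits lie in $\Sigma\Om$. In either direction the triples $(u^*,v^*,g^*)$ form a compact invariant set, which contains a triple over every $g^*\in H(f)$. We write
\[
z_\pm(u,v)=\lim_{t\to\pm\infty}z(u(t)-v(t)).
\]

\begin{lemma}\label{lem:pair}
Let $(u^*,v^*)$ be a limit pair of $(u,v)$ along $t_j\to\pm\infty$.
\begin{itemize}
\item[\rm(i)] If $u^*\ne v^*$, then $u^*-v^*$ has only simple zeros and $z(u^*-v^*)=z_\pm(u,v)$.
\item[\rm(ii)] If $v^*\notin\Sigma u^*$, then $z_\pm(u,\sigma_av)$ does not depend on $a$. Moreover $m(u^*)\ne m(v^*)$, and $m(u(t))-m(v(t))$ has the sign of $m(u^*)-m(v^*)$ whenever $\pm t$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{lem:lim} for $\psi=u-v$. In (ii), part (i) applied to $(u,\sigma_av)$ shows that all the functions $u^*-\sigma_av^*$ have only simple zeros. They form a compact connected family, so they have a common zero number $k$, and $z_\pm(u,\sigma_av)=k$. For some $j_0$ we then have $z(u(t_j)-\sigma_av(t_j))=k$ for all $j\ge j_0$ and all $a$. By Lemma \ref{lem:z}, $u(t)-\sigma_av(t)$ has $k$ zeros, all simple, for all $a$ and all $t$ beyond $t_{j_0}$. By \eqref{eq:max}, $m(u^*)\ne m(v^*)$, and $m(u(t))-m(v(t))$ does not vanish beyond $t_{j_0}$. Its sign can be read off at the times $t_j$.
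\end{proof}

Fix points $e_-$ and $e_+$ at which $m$ attains its minimum and its maximum on $\Om_{g_0}$.

\begin{lemma}\label{lem:ext}
For every $v\in(\Sigma\Om)_{g_0}$, the pair $(u_0,v)$ has a forward limit pair $(e,v^*)$ over $g_0$ with $e\in\{e_-,e_+\}$ and $v^*\in\Sigma e$.
\end{lemma}

\begin{proof}
Since $(e_\pm,g_0)\in\omega(u_0,g_0)$, there are forward limit pairs $(e_-,v_-)$ and $(e_+,v_+)$ over $g_0$. The choice of $e_\pm$ gives $m(e_-)\le m(v_-)$ and $m(e_+)\ge m(v_+)$. If $v_-\notin\Sigma e_-$ and $v_+\notin\Sigma e_+$, then Lemma \ref{lem:pair}(ii) gives both $m(u_0(t))<m(v(t))$ and $m(u_0(t))>m(v(t))$ for large $t$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:N}
Let $\Om$ be inhomogeneous. There is an even integer $N\ge2$ such that, for all $g$ and all distinct $u,v\in(\Sigma\Om)_g$, each of $u_x$ and $u-v$ has exactly $N$ zeros, all simple.
\end{proposition}

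\begin{proof}
\emph{Step 1: $u_x$ and shifts of $u$.} Let $N=\lim_{t\to\infty}z(\partial_xu_0(t))$, and let $(u,g)\in\Om$. By Lemma \ref{lem:lim}, $u_x$ has $N$ zeros, all simple. Thus $N$ is even and positive. Let $L$ be the least period of $u$. Since $(\sigma_au,u)$ is a limit pair of $(\sigma_au_0,u_0)$, the function $\sigma_au-u$ has only simple zeros for $0<a<L$. Its zero number is therefore constant on this interval. The constant is $N$, because $(\sigma_au-u)/a\to u_x$ in $C^1$ as $a\to0$.

Together with Lemma \ref{lem:pair}(i), this shows that if $(u,v)$ has a limit pair $(u^*,v^*)$ in the direction $\pm$ with $v^*\in\Sigma u^*$, then
\begin{equation}\label{eq:ae}
z_\pm(u,\sigma_av)=N\qquad\text{for all but finitely many }a\in S^1 .
\end{equation}
Indeed, only the values of $a$ with $\sigma_av^*=u^*$ have to be excluded.

\emph{Step 2: \eqref{eq:ae} holds in both directions for all $u,v\in(\Sigma\Om)_g$.} Fix a direction and let $\Lambda$ be the set of limit pairs of $(u,v)$ in that direction. By Step 1 we may assume that $v'\notin\Sigma u'$ for all $(u',v')\in\Lambda$. By Lemma \ref{lem:pair} there is then a number $k$ with
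\[
z(u'-\sigma_av')=z_\pm(u,\sigma_av)=k\qquad\text{for all }(u',v')\in\Lambda,\ a\in S^1 .
\]
Choose $(u^*,v^*)\in\Lambda$ over $g_0$. Lemma \ref{lem:ext}, applied to $u^*$, gives $t_j\to+\infty$ such that
\[
(u_0(t_j),u^*(t_j),v^*(t_j))\to(e,u',v'),\qquad e\in\Sigma u'.
\]
Here $(u',v')\in\Lambda$ by invariance. Hence $z_+(u_0,\sigma_av^*)=z(e-\sigma_av')=k$ for every $a$. On the other hand, Lemma \ref{lem:ext} applied to $v^*$ shows that \eqref{eq:ae} holds for the pair $(u_0,v^*)$ in the forward direction. So $k=N$.

\emph{Step 3.} Let $u\ne v$. By Step 2 and monotonicity, $z(u(t)-\sigma_av(t))=N$ for all $t$, apart from finitely many $a$. Letting $a\to0$, we get $z(u(t)-v(t))=N$ whenever $u(t)-v(t)$ has only simple zeros. These times are dense, and Lemma \ref{lem:z} completes the proof.
\end{proof}

\section{The flow on the quotient space}\label{s:quot}

In this section $\Om$ is either homogeneous or inhomogeneous. Let
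\[
\tilde\Om=\{(\Sigma u,g):(u,g)\in\Om\},\qquad d(u,v)=\min_{a\in S^1}\|u-\sigma_av\| .
\]
With the metric $d$ on the first factor, $\tilde\Om$ is compact and connected and carries an induced flow. Its fibre over $g$ is a single point exactly when $\Om_g$ lies in one orbit $\Sigma u$.

\begin{lemma}\label{lem:order}
The function $m$ is injective on each fibre of $\tilde\Om$, and the flow preserves the order that $m$ defines on the fibres. If $\Om$ is minimal, the set $H_0(f)$ of those $g$ over which the fibre of $\tilde\Om$ is a single point is invariant and residual.
\end{lemma}

\begin{proof}
Injectivity is trivial in the homogeneous case. In the inhomogeneous case it follows from \eqref{eq:max} and Proposition \ref{prop:N}. So for distinct points of a fibre, $m(u(t))-m(v(t))$ never vanishes, and the order is preserved.

Let $\Om$ be minimal. The function $\mu(g)=\min\{m(u):u\in\Om_g\}$ is lower semicontinuous, hence continuous at every point of a residual set. Let $g$ be such a point and take $u\in\Om_g$ with $m(u)=\mu(g)$. Then $m(u(t))=\mu(g\cdot t)$ for all $t$. By minimality, any $v\in\Om_g$ is a limit of points $u(t_j)$ with $g\cdot t_j\to g$. Hence $m(v)=\mu(g)$, and $g\in H_0(f)$. The set $H_0(f)$ is invariant because the flow maps fibres bijectively onto fibres.
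\end{proof}

We next consider two tangency conditions on the differences $w=u-v$, where $\omega=(u,g)\in\Om$ and $v\in(\Sigma\Om)_g$. Both are required uniformly as $\|w\|\to0$:
\[
(\mathrm T_+)\quad P^u(\omega)w=o(\|w\|),\qquad\qquad(\mathrm T_-)\quad P^s(\omega)w=o(\|w\|).
\]

\begin{lemma}\label{lem:tan}
Let $\Om$ be inhomogeneous with $\dim V^c=1$, and let $N$ be as in Proposition \ref{prop:N}. Then $(\mathrm T_+)$ holds if $\dim V^u<N$, and $(\mathrm T_-)$ holds if $\dim V^u\ge N$.
\end{lemma}

\begin{proof}
By \eqref{eq:ux}, $V^c(u,g)=\R u_x$.

\emph{Step 1: $z\ge N$ on $V^{cs}(\omega)\setminus\{0\}$ and $z\le N$ on $V^{cu}(\omega)\setminus\{0\}$.} Let $0\ne\psi\in V^{cs}(\omega)$ and $\psi(t)=\Psi(t,\omega)\psi$. If $P^c\psi=cu_x$ with $c\ne0$, then $\psi(t)-cu_x(t)\to0$ as $t\to+\infty$. The functions $u_x(t)$ lie in a compact set of functions with $N$ simple zeros. So $z(\psi(t))=N$ for large $t$, and $z(\psi(t))\ge N$ for all $t\ge0$. If $P^c\psi=0$, apply this to $\psi+cu_x$, and let $c\to0$ at a time $t>0$ at which $\psi(t)$ has only simple zeros. The bound on $V^{cu}$ follows in the same way from $t\to-\infty$.

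\emph{Step 2: a fixed complement.} Write $N=2n$, and define $S$, $Q$, $\gamma$ as follows:
\[
\begin{array}{llll}
\text{case }(+),\ \dim V^u<N: & S=\T_{n-1}, & Q=P^u, & \gamma=\gamma_+;\\[2pt]
\text{case }(-),\ \dim V^u\ge N: & S=\T_n^\perp, & Q=P^s, & \gamma=\gamma_- .
\end{array}
\]
By Step 1 and \eqref{eq:SH}, $S\cap\ker Q(\omega)=\{0\}$. In case $(+)$ we have $\operatorname{codim}\ker Q\le N-1=\dim S$. In case $(-)$ we have $\dim\ker Q\ge N+1=\operatorname{codim}S$. So in both cases
\[
X=S\oplus\ker Q(\omega).
\]
Let $R(\omega)$ be the projection onto $\ker Q(\omega)$ along $S$. By continuity of $Q$ and compactness of $\Om$, $\|R(\omega)\|\le C_0$ for some constant $C_0$.

\emph{Step 3: following a difference until it is no longer small.} Suppose that the assertion fails. Then for some $0<\varepsilon\le1/(2C_0)$ there are arbitrarily small differences $w=u-v\ne0$ with
\[
\|Q(\omega)w\|\ge2\varepsilon\|w\|.
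\]
Take $\eta,K',\beta'$ from Lemma \ref{lem:rough}; they serve for the linearizations along all orbits in $\Om$. Fix $\rho>0$ so that the coefficients \eqref{eq:diff} are within $\eta$ of those of the linearization whenever $\|w(t)\|\le\rho$. Below, $\|w\|<\rho$, and constants $C$ do not depend on $u,v,g$.

Let $J$ be the largest interval containing $0$ on which $\|w(t)\|\le\rho$, taken inside $[0,\infty)$ in case $(+)$ and inside $(-\infty,0]$ in case $(-)$. On $J$ the equation for $w(t)$ is an $\eta$-perturbation of the linearization. Extend the perturbation to $\R$ by keeping it constant in $t$ beyond the ends of $J$. The resulting equation has a dichotomy at $\gamma$. Let $\hat Q$ be its projection at time $0$ that corresponds to $Q=Q(\omega)$, so that $\|\hat Q-Q\|\le\varepsilon$. In both cases \eqref{eq:ED} gives
\begin{equation}\label{eq:exit}
\varepsilon\|w\|\le\|\hat Qw\|\le K'e^{-(|\gamma|+\beta')|t|}\|w(t)\|\le K'\rho\,e^{-(|\gamma|+\beta')|t|}\qquad(t\in J).
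\end{equation}
Hence $J$ is bounded. At its endpoint $\tau\ne0$ we have $\|w(\tau)\|=\rho$.

\emph{Step 4: the contradiction.} The operator $D=I+(Q-\hat Q)R$ satisfies $\|D-I\|\le\frac12$. Put $y=D^{-1}w$. Since $QR=0$,
\[
w=\phi+\chi,\qquad \phi=(I-R)y\in S,\qquad \chi=(I-\hat Q)Ry\in\ker\hat Q,\qquad\|\chi\|\le C\|w\| .
\]
In both cases the perturbed equation has a solution $\chi(t)$ on $J$ with $\chi(0)=\chi$. By \eqref{eq:ED} and \eqref{eq:exit},
\[
\|\chi(\tau)\|\le Ce^{|\gamma||\tau|}\|w\|\le C\|w\|^{\beta'/(|\gamma|+\beta')} .
\]
The differences of norm $\rho$ between points of a common fibre of $\Sigma\Om$ form a compact set. By Proposition \ref{prop:N}, each of them has exactly $N$ zeros, all simple. So if $w$ is small enough, the solution $\phi(t)=w(t)-\chi(t)$ satisfies $z(\phi(\tau))=N$. But $\phi(0)\in S$. By \eqref{eq:SH}, in case $(+)$ we have $z(\phi(0))\le N-2$ and $\tau>0$, while in case $(-)$ we have $z(\phi(0))\ge N+2$ and $\tau<0$. Either way the zero number increases with time, contrary to Lemma \ref{lem:z}.
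\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $V^c(u,g)=\R u_x$ for all $(u,g)\in\Om$, and that $(\mathrm T_+)$ or $(\mathrm T_-)$ holds. Then every fibre of $\tilde\Om$ is a single point.
\end{lemma}

\begin{proof}
\emph{Step 1: local contraction.} Choose $T>0$ so that $\|\Psi(t,\omega)P^s\|\le\frac14$ and $\|\Psi(-t,\omega)P^u\|\le\frac14$ for all $t\ge T$ and $\omega\in\Om$. Represent two points of a fibre by $\omega=(u,g)\in\Om$ and $v\in(\Sigma\Om)_g$ with $\|u-v\|=d(u,v)$, and put $w=u-v$. The following estimates hold as $w\to0$, uniformly in $u,v,g$ and $t\in[T,2T]$.

By \eqref{eq:diff}, $w(t)=\Psi(t,\omega)w+o(\|w\|)$. Under $(\mathrm T_+)$ this becomes
\[
w(t)=\Psi(t,\omega)(P^s+P^c)w+o(\|w\|).
\]
Under $(\mathrm T_-)$, note first that $w(-t)\to0$, by uniform continuity of the flow on $\Sigma\Om$. Thus $w=\Psi(t,\omega\cdot(-t))w(-t)+o(\|w(-t)\|)$. Applying $\Psi(-t,\omega)P^{cu}$ and using $(\mathrm T_-)$ at time $-t$, we get $\Psi(-t,\omega)P^{cu}w=w(-t)+o(\|w(-t)\|)$. So $w(-t)=O(\|w\|)$ and
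\[
w(-t)=\Psi(-t,\omega)(P^u+P^c)w+o(\|w\|).
\]

Write $P^cw=-au_x$ with $a=O(\|w\|)$, taking $a=0$ if $\Om$ is homogeneous. Since $\Sigma\Om$ is compact in $C^3\times H(f)$, we have $\sigma_au(\pm t)=u(\pm t)+au_x(\pm t)+o(\|w\|)$ in $X$. The shift by $a$ therefore cancels the center term, and under $(\mathrm T_\pm)$
\[
\|\sigma_au(\pm t)-v(\pm t)\|\le\tfrac14\|w\|+o(\|w\|).
\]
Hence there is $\delta>0$ such that $d(u,v)\le\delta$ implies $d(u(\pm t),v(\pm t))\le\frac12d(u,v)$ for $T\le t\le2T$. By iteration,
\begin{equation}\label{eq:contr}
d(u,v)\le\delta\quad\Longrightarrow\quad d(u(\pm t),v(\pm t))\le2^{-\lfloor t/T\rfloor}\delta\qquad(t\ge T).
\end{equation}

\emph{Step 2: counting.} By \eqref{eq:contr}, two distinct points of a fibre satisfy $d(u(\mp t),v(\mp t))>\delta$ for all large $t$. Since $\tilde\Om$ is compact, the cardinalities of the fibres are bounded. Let $\kappa$ be the largest one, attained over $g$. Every $g'\in H(f)$ is a limit of points $g\cdot(\mp t_j)$ with $t_j\to+\infty$. Passing to the limit, we see that every fibre consists of exactly $\kappa$ points, at mutual distances at least $\delta$.

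Number the points of each fibre $1,\dots,\kappa$ in increasing order of $m$ (Lemma \ref{lem:order}). If $g_j\to g'$, then along a subsequence the $\kappa$ points over $g_j$ converge to $\kappa$ distinct points over $g'$, in the same order. So the numbering is a continuous function on the connected space $\tilde\Om$, and $\kappa=1$.
\end{proof}

\section{Structure of the $\omega$-limit set}\label{s:main}

The next three theorems contain Theorems 5.1--5.3 of \cite{SWZ}. As in \cite{SWZ3}, the last one needs no assumption on $V^c$.

\begin{theorem}\label{thm:H0}
If $\dim V^c=0$, then $\Om$ is homogeneous and is a $1$-cover of $H(f)$.
\end{theorem}

\begin{theorem}\label{thm:H1}
Suppose that $\dim V^c=1$.
\begin{itemize}
\item[\rm(i)] If $\dim V^u>0$, then $\Om\subset\Sigma M$ for an inhomogeneous minimal set $M\subset\Om$. The points of $M$ have a common least spatial period $L$. For every $g\in H(f)$ there are $u_g\in X$ with $\Om_g\subset\Sigma u_g$ and a $C^1$ function $c^g:\R\to\R/L\Z$ such that
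\begin{equation}\label{eq:wave}
\varphi(t,x;u_g,g)=u_{g\cdot t}(x+c^g(t)).
\end{equation}
The derivative $\dot c^g$ is recurrent. It is almost periodic if $f$ is uniformly almost periodic.
\item[\rm(ii)] If $\dim V^u=0$, then $\Om$ is homogeneous. It contains at most two minimal sets, each an almost $1$-cover of $H(f)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:str}
Every $\omega$-limit set $\Om$ has one of the following forms.
\begin{itemize}
\item[\rm(i)] $\Om\subset\Sigma M$ for a minimal set $M\subset\Om$.
\item[\rm(ii)] There is a minimal set $M_1\subset\Om$ such that $M_{11}=\Om\setminus\Sigma M_1$ is nonempty, and the $\alpha$- and $\omega$-limit sets of each point of $M_{11}$ both meet $\Sigma M_1$.
\item[\rm(iii)] There are minimal sets $M_1,M_2\subset\Om$ with $\Sigma M_1\cap\Sigma M_2=\emptyset$ such that $M_{12}=\Om\setminus(\Sigma M_1\cup\Sigma M_2)$ is nonempty, and the $\alpha$- and $\omega$-limit sets of each point of $M_{12}$ both meet $\Sigma M_1\cup\Sigma M_2$.
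\end{itemize}
Moreover, let $M\subset\Om$ be an inhomogeneous minimal set. Its points have a common least spatial period $L$, and there is a residual invariant set $H_0(f)\subset H(f)$ with the following property. For every $g\in H_0(f)$ there are $u_g\in X$ with $M_g\subset\Sigma u_g$ and a $C^1$ function $c^g:\R\to\R/L\Z$ satisfying \eqref{eq:wave}. The derivative $\dot c^g$ is recurrent. It is almost automorphic if $f$ is uniformly almost periodic.
\end{theorem}

\begin{remark}
The $u_g$ constructed below depends continuously on $g\in H_0(f)$. So by \eqref{eq:wave}, the map $(\sigma_\theta u_g,g)\mapsto(\theta,g)$ conjugates the flow on the part of $\Sigma M$ over $H_0(f)$ to the forced circle flow $(\theta,g)\mapsto(\theta+c^g(t),g\cdot t)$. In Theorem \ref{thm:H1}(i) we have $H_0(f)=H(f)$, and all of $\Om$ is embedded.
\end{remark}

We prove Theorem \ref{thm:str} first, then Theorems \ref{thm:H1} and \ref{thm:H0}.

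\subsection{Proof of Theorem \ref{thm:str}}

Let $M\subset\Om$ be minimal. Lemma \ref{lem:ext}, applied to a point of $M_{g_0}$, shows that $M$ contains a shift of $(e_-,g_0)$ or of $(e_+,g_0)$. Two minimal sets that contain shifts of the same point are shifts of each other. So there are at most two different sets $\Sigma M$, and if there are two, they are disjoint. In that case they cannot cover the connected set $\Om$. Finally, the $\alpha$- and $\omega$-limit sets of any point of $\Om$ contain minimal sets. This proves that one of (i)--(iii) holds.

Now let $M$ be an inhomogeneous minimal set, and apply Proposition \ref{prop:N} and Lemma \ref{lem:order} to $M$ in place of $\Om$. The latter provides $H_0(f)$. For each $a$, the set $\{(u,g)\in M:\sigma_au=u\}$ is closed and invariant, so it is empty or equal to $M$. Hence all points of $M$ have the same least period $L$.

Let $(u,g)\in\Sigma M$. If $x_1$ and $x_2$ are maximum points of $u$, then $\sigma_{x_1}u-\sigma_{x_2}u$ has a multiple zero, so it vanishes identically by Proposition \ref{prop:N}. Thus $u$ has exactly one maximum point $\xi$ in $\R/L\Z$. By uniqueness and compactness, $\xi$ depends continuously on $(u,g)$. Also $u_{xx}(\xi)\ne0$, because the zeros of $u_x$ are simple. Therefore
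\[
G(u,g)=g_p(0,u(\xi),0)+\frac{u_{xxx}(\xi)}{u_{xx}(\xi)}
\]
is a continuous shift-invariant function on $\Sigma M$, and it defines a continuous function on the quotient $\tilde M$.

For $g\in H_0(f)$, let $u_g$ be the unique point of $(\Sigma M)_g$ with $\xi=0$. Let $\xi(t)$ be the maximum point of $u(t)=\varphi(t,\cdot\,;u_g,g)$. Then $\sigma_{\xi(t)}u(t)=u_{g\cdot t}$, which is \eqref{eq:wave} with $c^g=-\xi$. The implicit function theorem, applied to $u_x(t,\xi(t))=0$, shows that $\xi$ is $C^1$. Since $u_{xt}=u_{xxx}+g_pu_{xx}+g_uu_x$, it gives
\begin{equation}\label{eq:phase}
\dot c^g(t)=G(\tilde\omega\cdot t),\qquad\tilde\omega=(\Sigma u_g,g)\in\tilde M .
\end{equation}
The hull of this function is a continuous equivariant image of the minimal set $\tilde M$. So $\dot c^g$ is recurrent.

Suppose that $f$ is uniformly almost periodic. Any real sequence has a subsequence $t_j$ such that $\tilde\omega\cdot t_j\to\tilde\omega'$ for some $\tilde\omega'\in\tilde M$, say over $g'$. The flow on $H(f)$ is isometric, so $g'\cdot(-t_j)\to g$. As $\tilde\omega$ is the only point of $\tilde M$ over $g$, it follows that $\tilde\omega'\cdot(-t_j)\to\tilde\omega$. By \eqref{eq:phase}, $\dot c^g$ is almost automorphic. \qed

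\subsection{Proof of Theorem \ref{thm:H1}}

(i) Suppose that some $\omega\in\Om$ is homogeneous. Then $V^c(\omega)$ is a shift-invariant line in the real space $X$, so it consists of the constant functions. The coefficients $A,B$ of the linearization depend only on $t$, and
\[
\Psi(t,\omega)=e^{\int_0^tB}\,\sigma_{\int_0^tA}\,e^{t\partial_x^2}.
\]
Thus $\|\Psi(t,\omega)\|=e^{\int_0^tB}$, and no solution grows faster than the constant ones. By \eqref{eq:ED} this forces $V^u(\omega)=0$, contrary to the hypothesis.

So $\Om$ is inhomogeneous, and $V^c(u,g)=\R u_x$ by \eqref{eq:ux}. By Lemmas \ref{lem:tan} and \ref{lem:cover}, every fibre of $\tilde\Om$ is a single point. Any minimal set $M\subset\Om$ meets every fibre, so $\Om\subset\Sigma M$. The construction in the proof of Theorem \ref{thm:str} now applies with $H_0(f)=H(f)$. The projection $\tilde M\to H(f)$ is a homeomorphism, so \eqref{eq:phase} reads $\dot c^g(t)=G_0(g\cdot t)$ with $G_0$ continuous on $H(f)$. This function is almost periodic when the flow on $H(f)$ is isometric.

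(ii) Suppose that $u_x\ne0$ for some $\omega=(u,g)\in\Om$. Then $X=\R u_x\oplus V^s(\omega)$. The positive functions form an open subset of $X$, so we can choose a positive $\psi$ with $P^c\psi=cu_x$ and $c\ne0$. The dichotomy at $\gamma_-$ gives
\[
\Psi(t,\omega)\psi=cu_x(t)+o(\|u_x(t)\|)\qquad(t\to+\infty).
\]
The unit vectors of $V^c$ over $\Om$ form a compact set. So $\Psi(t,\omega)\psi/\|u_x(t)\|$ has a nonzero limit point. This limit has mean zero, like $u_x(t)$, and is nonnegative by the maximum principle. That is impossible, so $\Om$ is homogeneous.

Now $\Sigma M=M$ for every minimal set $M\subset\Om$. There are at most two of them by the first paragraph of the proof of Theorem \ref{thm:str}, and each is an almost $1$-cover by Lemma \ref{lem:order}. \qed

\subsection{Proof of Theorem \ref{thm:H0}}

By \eqref{eq:ux}, $u_x=0$ on $\Om$. So $\Om$ is homogeneous and $V^c=\{0\}=\R u_x$. The projection $P^u(\omega)$ commutes with shifts, so it maps the constant function $1$ to a constant function, which must be $0$ or $1$. As $\Om$ is connected, the value is the same for all $\omega$. All differences of points of $\Om$ are constant functions. Hence $(\mathrm T_+)$ holds if $P^u1=0$, and $(\mathrm T_-)$ holds if $P^u1=1$. By Lemma \ref{lem:cover}, $\Om$ is a $1$-cover of $H(f)$. \qed

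\end{document}
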